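# Calibrated representations of affine Hecke algebras with arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify and construct the irreducible calibrated modules of every complex affine Hecke algebra, with no restriction on the root datum or the parameters. They are indexed by a skew local region together with an irreducible representation of its stabilizer. We also describe the category of all calibrated modules by a quiver with explicit relations, and we give a test for skewness that does not run over the chambers of the region. For one parameter that is not a root of unity, the test says that a single sum of roots is dominant. The proofs rest on one identity in rank two and work over any field of characteristic different from 2.

## 0. Introduction

A module for an affine Hecke algebra $\tilde H$ is *calibrated* if the lattice part of $\tilde H$ acts on it diagonalizably. Ram [Ra] considered the complex algebra attached to the weight lattice, with a single parameter $q\ne0,\pm1$ (our $q$ is his $q^2$). He showed that its irreducible calibrated modules have three properties:

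(a) they are labeled by certain unions of chambers, the skew local regions;

(b) their dimensions count chambers;

(c) the generators act by formulas of the same shape as Young's seminormal form.

In [Ra] skewness is checked one chamber at a time, and the condition is extracted from tables of irreducible modules in rank two.

Here we allow any root datum and any parameters, including $0$, $\pm1$ and all roots of unity. We prove the following.

**(A)** The irreducible calibrated modules $\tilde H^{(t,F,\sigma)}$ are indexed by the Weyl group orbits of triples $(t,F,\sigma)$. Here $t$ is a weight, $F$ is a skew local region for $t$, and $\sigma$ is an irreducible representation of the group $\Gamma_F$ that stabilizes both $t$ and $F$.

**(B)** If $F$ contains $|F|$ chambers, then $\dim \tilde H^{(t,F,\sigma)}=|F|\dim(\sigma)/|\Gamma_F|$.

**(C)** The module is spanned by vectors $v_C\otimes x$, for chambers $C\subset F$ and $x\in\sigma$, and
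$$
\begin{aligned}
X^\lambda(v_C\otimes x)&=t_C(X^\lambda)\,v_C\otimes x,\\
T_i(v_C\otimes x)&=\big(q_i-c_{\alpha_i}(t_C)\big)\,v_C\otimes x+c_{-\alpha_i}(t_C)\,v_{C^i}\otimes x .
\end{aligned}
$$

**(D)** All calibrated modules, irreducible or not, are the equivariant representations of an explicit quiver with relations whose vertices are local regions.

**(E)** Skewness is decided by at most $n$ tests on the walls of $F$, where $n$ is the rank. For one nonzero parameter $q$ that is not a root of unity, $u$ is a weight of a calibrated module if and only if
$$
\xi(u)=\sum_{\alpha>0,\ u(X^\alpha)=q}\alpha\ -\sum_{\alpha>0,\ u(X^\alpha)=1}\alpha
$$
satisfies $\langle\xi(u),\beta^\vee\rangle\ge0$ for every $\beta>0$ with $u(X^\beta)=1$.

Parts (D) and (E) appear to be new even for the algebras of [Ra].

Section 1 sets up the notation and proves the rank two identity. Section 2 uses it to express the defining relations of $\tilde H$ as conditions on weight spaces. Section 3 proves (A)–(D), and Section 4 proves (E) and gives examples.

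The proofs also apply to Kac–Moody root data and to other fields, with two limitations. In characteristic 2 we assume that no coroot is divisible by 2. For an infinite Weyl group, (D) holds for every weight, but we prove (A)–(C) only for weights with finite stabilizer. Neither limitation affects complex affine Hecke algebras.

The results are related to earlier work as follows.

*(1) Calibrated modules.* Local regions and the seminormal formulas come from [Ra], and from [KR] for graded Hecke algebras. Ram and Ramagge [RR] pass between lattices by Clifford theory.

Parkinson [Pa] constructs calibrated modules for unequal parameters under a sufficient condition given by a rank two list. He suggests that a complete classification should exist, perhaps with a restriction on the stabilizer of the weight, and leaves it open. Theorem 3.6 gives this classification without such a restriction.

Daugherty and Ram [DR] obtain a classification in type $C$ with three parameters, away from special parameter values. Type $A$ at roots of unity is treated in [Ru] and [KlR], and rank two in [En] and [Da]. For double affine Hecke algebras see Cherednik [Ch] and Suzuki and Vazirani [SV].

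*(2) Intertwiners.* We use the intertwiners of Lusztig [Lu]. Braid relations corrected by a divided difference are familiar from quiver Hecke algebras [KL], [Ro], and versions for general root systems appear in [Sa] and [De]. Proposition 1.9 is a relation of this kind. The point here is that it can be evaluated exactly on calibrated modules, which makes rank two tables unnecessary.

## 1. The affine Hecke algebra

**(1.1) Root data.** Let $L$ be a lattice of finite rank with dual $L^\vee$. Let $\alpha_1,\dots,\alpha_n\in L$ be linearly independent, and let $\alpha_1^\vee,\dots,\alpha_n^\vee\in L^\vee$ be such that $(\langle\alpha_j,\alpha_i^\vee\rangle)$ is a generalized Cartan matrix. The reflections $s_i\lambda=\lambda-\langle\lambda,\alpha_i^\vee\rangle\alpha_i$ generate a Coxeter group $W$, in which $s_is_j$ has order $m_{ij}\in\{2,3,4,6,\infty\}$ for $i\neq j$.

Let $R=W\{\alpha_1,\dots,\alpha_n\}$ be the set of roots and $R^+$ the set of positive roots. Write $\alpha^\vee$ and $s_\alpha$ for the coroot and reflection of $\alpha$, and $R_{ij}$ for the subsystem generated by $\alpha_i,\alpha_j$. Affine Hecke algebras correspond to finite $W$, and the reader may assume this throughout.

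Regard roots as linear forms on $\mathbb R\otimes L^\vee$, and let $C_0$ be the cone on which all $\alpha_i$ are positive. Let $V$ be the interior of the Tits cone $\bigcup_w w\overline{C_0}$. It is the whole space when $W$ is finite. We use the following standard facts [Bou, Ch. IV–V], [Vi].

- The set $V$ is convex, and the hyperplanes $H_\alpha=\ker\alpha$ are locally finite in it. They cut $V$ into *chambers*, which $W$ permutes simply transitively.
- For $C=w^{-1}C_0$ put $\alpha_i(C)=w^{-1}\alpha_i$ and $C^i=w^{-1}s_iC_0$. Then $C^i$ is the neighbor of $C$ across $H_{\alpha_i(C)}$.
- Call a facet of codimension two in $V$ a *corner*. The corners of $C$ correspond to the pairs $\{i,j\}$ with $m_{ij}<\infty$. Such a corner lies on the $m_{ij}$ hyperplanes of $w^{-1}R_{ij}$ and is surrounded by $2m_{ij}$ chambers.
- A gallery is minimal if and only if it crosses no hyperplane twice. Two minimal galleries with the same ends are connected by moves that replace a half turn about a corner by the opposite half turn.

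Let $k$ be a field. We assume throughout that
$$
\text{if }\operatorname{char}k=2,\text{ then no }\alpha_i^\vee\text{ lies in }2L^\vee. \tag{1.2}
$$
Let $X=\{X^\lambda\mid\lambda\in L\}$ be $L$ written multiplicatively. Let $k[X]$ be its group algebra and $K$ the fraction field of $k[X]$.

The *parameters* are $W$-invariant functions $a,b\colon R\to k$ such that $b_\alpha=1$ unless $\alpha^\vee\in2L^\vee$. Put $q_\alpha=a_\alpha b_\alpha$, $q_i=q_{\alpha_i}$, and
$$
c_\alpha=\frac{(1-a_\alpha X^{-\alpha})(1+b_\alpha X^{-\alpha})}{1-X^{-2\alpha}},\qquad\text{so that}\qquad c_\alpha+c_{-\alpha}=1+q_\alpha. \tag{1.3}
$$
The algebra $\tilde H$ is generated by $k[X]$ and $T_1,\dots,T_n$, with relations
$$
(T_i-q_i)(T_i+1)=0, \tag{1.4}
$$
$$
fT_i-T_i\,(s_if)=(q_i-c_{\alpha_i})(f-s_if)\qquad(f\in k[X]), \tag{1.5}
$$
$$
\cdots T_iT_jT_i=\cdots T_jT_iT_j\qquad(m_{ij}<\infty\text{ factors on each side}). \tag{1.6}
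$$
The case of *equal parameters* is $a_\alpha=q$, $b_\alpha=1$. In that case our $q$ and $T_i$ are the $q^2$ and $qT_i$ of [Ra].

We need one fact about $\tilde H$. By [Lu, §5], the elements
$$
T_i=q_i+c_{\alpha_i}(s_i-1) \tag{1.7}
$$
of the skew group algebra $K\rtimes W$ satisfy (1.4)–(1.6). Each relation involves only a finite subsystem of rank at most two. After clearing denominators it is a polynomial identity in the parameters with integer coefficients. It therefore holds for all our data.

**(1.8) The braid relation in rank two.** Fix $i\neq j$ with $m=m_{ij}<\infty$. Let $H'$ be the algebra generated by $k[X],T_i,T_j$ subject only to (1.4) and (1.5), and put
$$
B=\cdots T_jT_i-\cdots T_iT_j\in H'\qquad(m\text{ factors in each term}).
$$
Let $W'$ be the infinite dihedral group on $s_i,s_j$, acting on $K$ through $W$. Formula (1.7) defines a homomorphism $H'\to K\rtimes W'$.

This homomorphism is injective. Indeed, $H'$ is spanned over $k[X]$ by the alternating words in $T_i,T_j$. Each such word maps to a nonzero multiple of the corresponding element of $W'$ plus shorter terms.

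For $h\in\{i,j\}$ define $\tau_h=c_{\alpha_h}s_h=T_h-q_h+c_{\alpha_h}$ in $K\rtimes W'$. Then
$$
\tau_hf=(s_hf)\tau_h,\qquad \tau_h^2=c_{\alpha_h}c_{-\alpha_h}.
$$
List the positive roots of $R_{ij}$ in order as $\gamma_1=\alpha_i,\ \gamma_2=s_i\alpha_j,\ \dots,\ \gamma_m=\alpha_j$.

We count the factors of a product from the right. We say that the successive factors of $\cdots\tau_j\tau_i$ *cross* $\gamma_1,\gamma_2,\dots$, and that those of $\cdots\tau_i\tau_j$ cross $\gamma_m,\gamma_{m-1},\dots$. If a factor $\tau_h$ crosses $\gamma$, then the Weyl group element of the factors to its right sends $\gamma$ to $\alpha_h$.

**Proposition 1.9.**

(a) *We have $B=\cdots\tau_j\tau_i-\cdots\tau_i\tau_j$, with $m$ factors in each term.*

(b) *Let $\beta=\gamma_r$ with $r\le(m+1)/2$. In each of the two products in (a), replace the factor $\tau_h$ that crosses $\beta$ by $T_h-q_h$, and call the results $p'$ and $p''$. Then*
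$$
B=p'-p''+\theta\,c_\beta\,(f-s_\beta f),
$$
*where $\theta=\cdots\tau_i\tau_j$ has $m+1-2r$ factors and $f=\prod_{l<r}c_{\gamma_l}c_{-\gamma_l}$.*

*Proof.* (a) Substitute $T_h=\tau_h+(q_h-c_{\alpha_h})$ in $B$. The difference of the two sides is then a $K$-combination of elements of $W'$ of length less than $m$. These elements have distinct images in $W$, so it is enough to check that both sides vanish in $K\rtimes W$.

The left side vanishes by (1.7). On the right, both products map to $w_{ij}\prod_lc_{-\gamma_l}$, where $w_{ij}$ is the longest element of $\langle s_i,s_j\rangle\subset W$.

(b) Write either product as $\pi_2\tau_h\pi_1$, where $\tau_h$ crosses $\beta$. Then
$$
\pi_2\tau_h\pi_1=\pi_2(T_h-q_h)\pi_1+\pi_2\pi_1c_\beta .
$$
In $\pi_2\pi_1$, equal factors meet in the middle and can be removed in pairs using the formula for their squares.

In the first product $\pi_1$ has $r-1$ factors and $\pi_2$ has $m-r$. This gives $\pi_2\pi_1=\theta f$.

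In the second product $\pi_1$ has $m-r$ factors and $\pi_2$ has $r-1$. The factors of $\pi_1$ that are removed cross $\gamma_{2r-1},\dots,\gamma_{r+1}$, so
$$
\pi_2\pi_1=\theta\prod_{r<l<2r}c_{\gamma_l}c_{-\gamma_l}.
$$
Since $s_\beta\gamma_l=-\gamma_{2r-l}$ for $l<2r$, this equals $\theta\,(s_\beta f)$. Now subtract and use (a). ∎

## 2. $\tilde H$-modules

**(2.1) Weights.** The group $W$ acts on $T=\operatorname{Hom}(X,k^*)$ by $(wt)(X^\lambda)=t(X^{w^{-1}\lambda})$. Write $W_t$ for the stabilizer of $t$, and $f(t)$ for the value at $t$ of a function $f\in K$ that is regular there. For a module $M$ put
$$
M_t=\{v\in M\mid fv=f(t)v\text{ for all }f\in k[X]\}.
$$
We call $t$ a *weight* of $M$ if $M_t\ne0$, and we call $M$ *calibrated* if $M=\bigoplus_tM_t$. We do not require $M$ to be finite dimensional.

View $c_\alpha$ as a rational function of the single variable $X^{-\alpha}$, and let $o_\alpha(t)$ be its order of vanishing at the point $t(X^{-\alpha})$. By (1.2) its poles are simple. Define
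$$
Z(t)=\{\alpha\in R\mid o_\alpha(t)=-1\},\qquad P(t)=\{\alpha\in R\mid o_\alpha(t)>0\}.
$$
Unlike the sets in [Ra], these may contain roots of either sign.

By (1.3), $Z(t)=-Z(t)$. If $\beta\in Z(t)$, then either $t(X^\beta)=1$, or $t(X^\beta)=-1$ and $\beta^\vee\in2L^\vee$. In both cases $s_\beta t=t$.

We call $H_\alpha$ a *$Z$-hyperplane* if $\alpha\in Z(t)$, and a *$P$-hyperplane* if $\alpha$ or $-\alpha$ lies in $P(t)$. No hyperplane is of both kinds. The *multiplicity* of a $P$-hyperplane $H_\alpha$ is $o_\alpha(t)+o_{-\alpha}(t)$.

Let $\partial_\beta$ be the derivation of $K$ given by $\partial_\beta X^\lambda=\langle\lambda,\beta^\vee\rangle X^\lambda$.

**Lemma 2.2.** *Let $\beta\in Z(t)$. There is a constant $\kappa\in k^*$ such that, for every $f\in K$ regular at $t$, the function $c_\beta(f-s_\beta f)$ is regular at $t$ with value $\kappa\,(\partial_\beta f)(t)$. This value is nonzero for some $f\in k[X]$.*

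*Proof.* Put $x=X^{-\beta}$ and $\epsilon=t(x)$, and let $\rho\neq0$ be the residue of $c_\beta$ at $x=\epsilon$. Take $f=X^\lambda$ and put $N=\langle\lambda,\beta^\vee\rangle$. Then $\epsilon^N=1$, and
$$
c_\beta(f-s_\beta f)=X^\lambda c_\beta\,(1-x^N)
$$
has value $-\rho\epsilon^{-1}N\,t(X^\lambda)$ at $t$. This proves the formula on $k[X]$.

It extends to quotients because $s_\beta t=t$ and
$$
\frac fg-s_\beta\frac fg=\frac{g(f-s_\beta f)-f(g-s_\beta g)}{g\cdot s_\beta g}.
$$
Finally, some $\langle\lambda,\beta^\vee\rangle$ is nonzero in $k$, by (1.2) and $\langle\beta,\beta^\vee\rangle=2$. ∎

**(2.3) The operators $\tau_i$.** Let $\tilde H'$ be defined like $\tilde H$, but without the braid relations (1.6).

**Lemma 2.4.** *A calibrated $\tilde H'$-module is the same as a family of vector spaces $M_u$ $(u\in T)$ with linear maps $\tau_i\colon M_u\to M_{s_iu}$, given whenever $\alpha_i\notin Z(u)$, such that*

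(R0) *$M_u=0$ if $Z(u)$ contains a simple root;*

(R1) *$\tau_i\tau_i=(c_{\alpha_i}c_{-\alpha_i})(u)$ on $M_u$.*

*The two descriptions are related by $T_i=\tau_i+q_i-c_{\alpha_i}(u)$ on $M_u$.*

*Proof.* On a vector $v\in M_u$, relation (1.5) reads
$$
\big(f-f(s_iu)\big)T_iv=\big((q_i-c_{\alpha_i})(f-s_if)\big)(u)\,v .
$$
Suppose $\alpha_i\in Z(u)$. Then $s_iu=u$, so the left side has no component in $M_u$. By Lemma 2.2 the scalar on the right is nonzero for a suitable $f$. Hence $v=0$.

Suppose $\alpha_i\notin Z(u)$. Then the equation says exactly that $\tau_iv=(T_i-q_i+c_{\alpha_i}(u))v$ lies in $M_{s_iu}$. Given this, (1.3) yields
$$
(T_i-q_i)(T_i+1)v=\tau_i\tau_iv-(c_{\alpha_i}c_{-\alpha_i})(u)\,v .
$$
So (1.4) is equivalent to (R1). ∎

In particular, a calibrated module is a direct sum of submodules, each having its weights in a single $W$-orbit. The next proposition computes the failure of the braid relations.

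**Proposition 2.5.** *Let $M$ be a calibrated $\tilde H'$-module and let $u\in T$. In the notation of (1.8), let $z$ be the number of roots $\gamma_l$ in $Z(u)$.*

(a) *If $z=0$, then $B$ acts on $M_u$ as $\cdots\tau_j\tau_i-\cdots\tau_i\tau_j$.*

(b) *If $z=1$, let $\beta=\gamma_r\in Z(u)$, and interchange $i$ and $j$ if necessary so that $r\le(m+1)/2$. Then $B$ acts on $M_u$ as $\kappa\,(\partial_\beta f)(u)\,\theta$, where $\kappa\ne0$ and $f,\theta$ are as in Proposition 1.9.*

(c) *If $z\ge2$, then $B$ acts on $M_u$ as zero.*

*Proof.* We clear denominators in Proposition 1.9. Let $d_\alpha$ be the denominator of $c_\alpha$ in lowest terms, as a polynomial in $X^{-\alpha}$ with constant term $1$. Put
$$
\Delta=\prod_{\gamma\in R_{ij}\setminus Z(u)}d_\gamma,\qquad\text{so that }\Delta(u)\ne0 .
$$
The element $\tau_hd_{\alpha_h}=(T_h-q_h)d_{\alpha_h}+c_{\alpha_h}d_{\alpha_h}$ lies in $H'$. On a weight space $M_{u'}$ with $\alpha_h\notin Z(u')$ it acts as $d_{\alpha_h}(u')$ times the operator $\tau_h$.

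Let $\pi$ be an alternating product of at most $m$ elements $\tau_h$ that crosses no root of $Z(u)$. Distributing the factors of $\Delta$ among the factors of $\pi$ shows that $\pi\Delta\in H'$. It also shows that $\pi\Delta$ acts on $M_u$ as $\Delta(u)$ times the corresponding product of operators. With Proposition 1.9(a), this proves (a).

(b) Here $\Delta$ is $s_\beta$-invariant. Write $p'$ or $p''$ as $\pi_2(T_h-q_h)\pi_1$, and let $y$ be the Weyl group element of $\pi_1$. Then $y\beta=\alpha_h$, so $y\Delta$ is $s_h$-invariant and commutes with $T_h$. Therefore
$$
\pi_2(T_h-q_h)\pi_1\,\Delta^2=\big(\pi_2\cdot y\Delta\big)\,(T_h-q_h)\,\big(\pi_1\Delta\big).
$$
All three factors lie in $H'$. For the first, apply the preceding paragraph to $yu$, noting that $\pi_2$ does not cross $\alpha_h$.

The last factor maps $M_u$ into $M_{yu}$, which is zero by (R0). Thus $p'\Delta^2$ and $p''\Delta^2$ annihilate $M_u$.

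The remaining term of $B\Delta^2$ is the product of $\theta\Delta\in H'$ and
$$
c_\beta\big(f\Delta-s_\beta(f\Delta)\big)\in k[X].
$$
By Lemma 2.2 it acts on $M_u$ as $\Delta(u)^2\kappa\,(\partial_\beta f)(u)\,\theta$. Divide by $\Delta(u)^2$.

(c) In the plane of $R_{ij}$, the $z$ lines belonging to $Z(u)$ are permuted by their own reflections. They therefore cut the plane into sectors of $m/z$ chambers each.

If $M_u\ne0$, then by (R0) neither wall of the fundamental chamber is one of these lines. So $m/z\ge3$. This forces $m=6$ and $z=2$, with the fundamental chamber in the middle of its sector.

By (R0), $M_{s_iu}=M_{s_ju}=0$. Hence $T_i$ and $T_j$ act on $M_u$ by scalars. Since $m$ is even, $B$ acts as zero. ∎

## 3. Classification of calibrated representations

**(3.1) Local regions.** Fix $t\in T$. A *local region* for $t$ is a connected component $F$ of the complement in $V$ of the $Z$-hyperplanes and $P$-hyperplanes. It is convex. We write $|F|$ for the number of chambers in $F$, and $F(C)$ for the local region containing a chamber $C$.

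To $C=w^{-1}C_0$ attach the weight $t_C=wt$. Then $t_{C^i}=s_it_C$ and $o_{\pm\alpha_i}(t_C)=o_{\pm\alpha_i(C)}(t)$.

Fix a component $D$ of the complement of the $Z$-hyperplanes alone, and put
$$
\Gamma=\{g\in W_t\mid gD=D\}.
$$
The group $W_t$ permutes the $Z$-hyperplanes, and it permutes the $P$-hyperplanes preserving multiplicities. It contains the reflections in the $Z$-hyperplanes, so it is transitive on the choices of $D$. Moreover, $t_C=t_{C'}$ if and only if $C'\in W_tC$. Hence $\Gamma$ acts freely on the chambers in $D$, and $C\mapsto t_C$ induces a bijection
$$
\{\text{chambers in }D\}/\Gamma\ \longleftrightarrow\ Wt. \tag{3.2}
$$

**(3.3) Critical pairs and skew regions.** Let $E$ be a corner that lies on exactly one $Z$-hyperplane $H_\beta$. List the chambers around $E$ on one side of $H_\beta$ in order as $C_1,\dots,C_m$, and let $H_l$ be the hyperplane between $C_l$ and $C_{l+1}$. Then $C_1$ and $C_m$ have $H_\beta$ as a wall, and $s_\beta H_l=H_{m-l}$.

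Suppose that some $H_l$ is a $P$-hyperplane, and let $H_d=H_\mu$ be the first one. Suppose also that
$$
H_\mu\text{ has multiplicity }1\qquad\text{and}\qquad\langle\mu,\beta^\vee\rangle\ne0\text{ in }k .
$$
Then $d<m/2$, and we say that $F(C_{d+1})$ and $F(C_{m-d})$, in either order, form a *critical pair*. The two regions may coincide.

A local region $F$ is **skew** if no wall of $F$ is a $Z$-hyperplane and $(F,F)$ is not a critical pair.

**Remark.** Assume $\operatorname{char}k=0$ and that no wall of $F$ is a $Z$-hyperplane. Then $F$ is skew exactly when every corner in $\overline F$ that lies on a $Z$-hyperplane also lies on $P$-hyperplanes of total multiplicity at least $3$.

For a corner on one $Z$-hyperplane this restates the definition. A corner in $\overline F$ on more than one is of type $G_2$, as in Proposition 2.5(c), and lies on four $P$-hyperplanes. For equal parameters $q\ne0,\pm1$ all multiplicities are $1$, so we recover the condition in [Ra, §3].

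**(3.4) Representations of the local regions.** Say that $F'$ lies *between* $F$ and $F''$ if no $P$-hyperplane separates $F'$ from both. A *representation* of $(t,D)$ consists of vector spaces $N_F$, one for each local region $F\subset D$, and linear maps $\phi_{F',F}\colon N_F\to N_{F'}$. We require $\phi_{F,F}=1$ and:

(Q1) $\phi_{F'',F'}\,\phi_{F',F}$ equals $\phi_{F'',F}$ if $F'$ lies between $F$ and $F''$, and is $0$ otherwise;

(Q2) $N_F=0$ if some wall of $F$ is a $Z$-hyperplane;

(Q3) $\phi_{F',F}=0$ if $(F,F')$ is a critical pair.

It follows that $N_F=0$ unless $F$ is skew.

An *equivariant* representation is one with a linear action of $\Gamma$ on $\bigoplus_FN_F$ such that $gN_F=N_{gF}$ and $g\phi_{F',F}=\phi_{gF',gF}\,g$.

For $\alpha\notin Z(t)$, put $\eta_\alpha=1$ if $H_\alpha$ is a $P$-hyperplane and $\eta_\alpha=c_{-\alpha}(t)$ otherwise. In both cases $\eta_\alpha\ne0$.

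**Theorem 3.5.** *The category of calibrated $\tilde H$-modules with weights in $Wt$ is equivalent to the category of equivariant representations of $(t,D)$.*

*The module attached to $N$ is the quotient of $\bigoplus_{C\subset D}v_C\otimes N_{F(C)}$ by the relations $v_{gC}\otimes gx=v_C\otimes x$, for $g\in\Gamma$. The vector $v_C\otimes x$ has weight $t_C$, and, with $\alpha=\alpha_i(C)$,*
$$
T_i(v_C\otimes x)=\big(q_i-c_\alpha(t)\big)\,v_C\otimes x+\eta_\alpha\,v_{C^i}\otimes\phi_{F(C^i),F(C)}\,x .
$$

*Proof.* *Step 1: passing to chambers.* Let $M$ be a calibrated $\tilde H'$-module with weights in $Wt$. For adjacent chambers $C,C^i\subset D$ put
$$
M_C=M_{t_C},\qquad \phi_{C^i,C}=\eta_{\alpha_i(C)}^{-1}\,\tau_i\colon M_C\to M_{C^i}.
$$
By Lemma 2.4 and (3.2), this identifies such modules with the $\Gamma$-equivariant families $(M_C,\phi_{C^i,C})$ that have two properties:

- $M_C=0$ if some wall of $C$ is a $Z$-hyperplane;
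- $\phi_{C,C^i}\phi_{C^i,C}$ is $0$ if the common wall is a $P$-hyperplane, and is $1$ otherwise.

The inverse construction takes $\Gamma$-coinvariants of $\bigoplus_C M_C$.

Any two chambers of a local region are joined by a gallery inside it, along which the maps $\phi$ are invertible. So the first property is equivalent to the vanishing of $M_C$ whenever some wall of $F(C)$ is a $Z$-hyperplane. This is (Q2).

By Proposition 2.5, $M$ is an $\tilde H$-module if and only if the following two conditions hold.

(i) For each corner in $D$, the two half turns about it from any chamber give the same composite of the maps $\phi$. (Both cross the same roots, so the factors $\eta_\alpha$ agree.)

(ii) For each corner in $\overline D$ on exactly one $Z$-hyperplane $H_\beta$, each of the two orderings $C_1,\dots,C_m$ of the chambers around it in $D$, and each $r\le(m+1)/2$,
$$
(\partial_\beta f_r)(t)\,\theta_r=0 .
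$$
Here $\theta_r\colon M_{C_r}\to M_{C_{m+1-r}}$ is the composite along $C_r,C_{r+1},\dots,C_{m+1-r}$, and $f_r=\prod_{l<r}c_{\mu_l}c_{-\mu_l}$ with $H_l=H_{\mu_l}$.

*Step 2: condition (i) corresponds to (Q1).* Assume (i). Since $D$ is convex, minimal galleries between its chambers stay in $D$. A move between two such galleries involves all the chambers around a corner, so that corner lies in $D$. Hence the composite $\phi_{C',C}$ along a minimal gallery depends only on $C$ and $C'$.

Let $C''$ be adjacent to $C'$ across a hyperplane $H$. If $H$ does not separate $C'$ from $C$, then $\phi_{C'',C'}\phi_{C',C}=\phi_{C'',C}$. If it does, then $\phi_{C',C}=\phi_{C',C''}\phi_{C'',C}$. In that case $\phi_{C'',C'}\phi_{C',C}$ is $0$ when $H$ is a $P$-hyperplane, and is $\phi_{C'',C}$ otherwise.

Induction along a minimal gallery now gives the rule for arbitrary $C''$. The product $\phi_{C'',C'}\phi_{C',C}$ is $0$ if some $P$-hyperplane separates $C'$ from both $C$ and $C''$, and is $\phi_{C'',C}$ otherwise.

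In particular, the maps $\phi_{C',C}$ identify all the spaces $M_C$ with $C\subset F$ compatibly. Call the resulting space $N_F$. The remaining maps descend to maps $\phi_{F',F}$ satisfying (Q1). This construction is $\Gamma$-equivariant.

Conversely, given a family satisfying (Q1), put $M_C=N_{F(C)}$. The composite along any minimal gallery from $C$ to $C'$ is then $\phi_{F(C'),F(C)}$, so (i) holds. The rule for $\phi_{C,C^i}\phi_{C^i,C}$ is a special case of (Q1).

*Step 3: condition (ii) corresponds to (Q3).* Let $e$ be the total multiplicity of the $P$-hyperplanes among $H_1,\dots,H_{r-1}$.

If $e=0$, then $F(C_r)=F(C_1)$ has $H_\beta$ as a wall. So $M_{C_r}=0$ and there is no condition.

If $e\ge2$, then $f_r$ lies in the square of the maximal ideal at $t$. So $(\partial_\beta f_r)(t)=0$ and again there is no condition.

If $e=1$, let $H_d=H_\mu$ be the one $P$-hyperplane involved. Then $f_r$ is a unit at $t$ times a function of $X^\mu$ with a simple zero. Hence $(\partial_\beta f_r)(t)$ is a nonzero multiple of $\langle\mu,\beta^\vee\rangle$. Also $F(C_r)=F(C_{d+1})$ and, by symmetry, $F(C_{m+1-r})=F(C_{m-d})$. So (ii) is empty if $\langle\mu,\beta^\vee\rangle=0$ in $k$, and otherwise it is (Q3) for this critical pair.

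Every critical pair in $D$ arises in this way, with $r=d+1$. ∎

We now describe the irreducible modules. For a local region $F$, let $\Gamma_F=\{g\in W_t\mid gF=F\}$. If $F\subset D$, then $\Gamma_F\subseteq\Gamma$. For a $k\Gamma_F$-module $\sigma$ put
$$
\tilde H^{(t,F,\sigma)}=\Big(\bigoplus_{C\subset F}v_C\otimes\sigma\Big)\Big/\big\langle\, v_{gC}\otimes gx-v_C\otimes x\ \big|\ g\in\Gamma_F\,\big\rangle .
$$

**Theorem 3.6.** *Let $W_t$ be finite, as is always the case for an affine Hecke algebra.*

(a) *Let $F$ be a skew local region and $\sigma$ an irreducible $k\Gamma_F$-module. The formulas*
$$
\begin{aligned}
X^\lambda(v_C\otimes x)&=t_C(X^\lambda)\,v_C\otimes x,\\
T_i(v_C\otimes x)&=\big(q_i-c_{\alpha_i}(t_C)\big)\,v_C\otimes x+c_{-\alpha_i}(t_C)\,v_{C^i}\otimes x,
\end{aligned}
$$
*with $v_{C^i}=0$ for $C^i\not\subset F$, make $\tilde H^{(t,F,\sigma)}$ an irreducible calibrated $\tilde H$-module. Its nonzero weight spaces have dimension $\dim\sigma$, and its dimension is $|F|\dim(\sigma)/|\Gamma_F|$.*

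(b) *Every irreducible calibrated module with weights in $Wt$ is isomorphic to one of these.*

(c) *Two of these modules are isomorphic if and only if their triples $(t,F,\sigma)$ are $W$-conjugate, with $\sigma$ taken up to isomorphism.*

*Proof.* (a) Choose $D\supset F$. Let $N=\operatorname{Ind}_{\Gamma_F}^\Gamma\sigma$, graded by $N_{gF}=g\otimes\sigma$, and let all maps $\phi$ between distinct regions be zero. Then (Q1) holds, and (Q2) and (Q3) hold because $F$ is skew.

This equivariant representation is irreducible, and Theorem 3.5 attaches to it the stated module. The dimensions follow from (3.2) and the freeness of the action on chambers.

(b) Let $N$ be an irreducible equivariant representation, and choose $F$ with $N_F\ne0$. Then $F$ is skew. By (Q1), the spaces
$$
N'_G=\sum_{G'\ne G}\phi_{G,G'}N_{G'}
$$
form an equivariant subrepresentation. We claim that it is zero.

Suppose instead that $N'=N$. By irreducibility, $N$ is generated by the spaces $N_G$ with $G\in\Gamma F$. Using (Q1), we obtain for every $G\in\Gamma F$
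$$
N_G=\sum_{G'\in\Gamma F,\ G'\neq G}\phi_{G,G'}N_{G'} .
$$
Iterating, $N_F$ is spanned by images of arbitrarily long products of maps between distinct regions of the finite set $\Gamma F$. By (Q1), such a product vanishes once it visits a region twice. So $N_F=0$, a contradiction.

Thus all maps between distinct regions vanish. Irreducibility now forces $N=\operatorname{Ind}_{\Gamma_F}^\Gamma N_F$, with $N_F$ an irreducible $k\Gamma_F$-module.

(c) Conjugating a triple by an element of $W$ only relabels the formulas in (a). Isomorphic modules have weights in the same orbit, so we may assume that both triples have the same $t$ and that both regions lie in $D$. The corresponding induced representations are isomorphic exactly when the pairs $(F,\sigma)$ are $\Gamma$-conjugate. Apply Theorem 3.5. ∎

For $k=\mathbb C$, the weight lattice, and equal parameters $q\ne0,\pm1$, the group $W_t$ is generated by the reflections $s_\beta$ with $\beta\in Z(t)$; see [Ra, (2.3)]. Then $\Gamma=1$, and Theorem 3.6 becomes [Ra, Theorems 3.5 and 3.6].

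**Corollary 3.7.** *An element $u\in T$ is a weight of some calibrated module if and only if the local region for $u$ that contains $C_0$ is skew.*

*Proof.* Necessity follows from Theorem 3.5. For sufficiency, use the induced representation in the proof of Theorem 3.6(a), with $\sigma$ trivial. Its construction does not use the finiteness of $W_t$. ∎

**Corollary 3.8.** *Suppose $\Gamma=1$, and omit $\sigma$ from the notation. Let $F,G\subset D$ be distinct skew local regions. Then*
$$
\operatorname{Ext}^1_{\tilde H}\big(\tilde H^{(t,F)},\tilde H^{(t,G)}\big)
$$
*is one dimensional if exactly one $P$-hyperplane separates $F$ from $G$ and $(F,G)$ is not a critical pair. Otherwise it is zero.*

*Proof.* The two modules have no weight in common, so every extension of one by the other is calibrated. By Theorem 3.5, an extension is a representation with $N_F=N_G=k$, all other spaces zero, and $\phi_{F,G}=0$. Its class is given by the scalar $\phi_{G,F}$.

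If several $P$-hyperplanes separate $F$ from $G$, a minimal gallery from $F$ to $G$ passes through a third region lying between them. Then (Q1) gives $\phi_{G,F}=0$. If only one separates them, (Q1) imposes no condition, and (Q3) forces $\phi_{G,F}=0$ exactly when the pair is critical. ∎

## 4. The structure of skew local regions

The definition of skewness refers to all the corners of a region. The next theorem replaces it by one test for each wall of $D$. When $W$ is finite, these walls correspond to the simple roots of $Z(t)$, so there are at most $n$ tests.

**Theorem 4.1.** *A local region $F\subset D$ fails to be skew if and only if $D$ has a wall $H_\beta$ for which one of the following holds.*

(a) *No $P$-hyperplane separates $F$ from $s_\beta F$.*

(b) *Exactly two $P$-hyperplanes $H_\mu$ and $s_\beta H_\mu$ separate $F$ from $s_\beta F$, both are walls of $F$ of multiplicity $1$, and $\langle\mu,\beta^\vee\rangle\ne0$ in $k$.*

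*Proof.* If $H_\beta$ is a wall of $D$, then it is the only $Z$-hyperplane separating $F$ from $s_\beta F$. Thus (a) holds if and only if $H_\beta$ is a wall of $F$. Every $Z$-hyperplane that is a wall of $F$ is a wall of $D$. It remains to match (b) with the condition that $(F,F)$ is critical.

Suppose $(F,F)$ is critical, in the notation of (3.3). Then $H_\beta$ is a wall of $C_1$, and hence of $D$. The hyperplanes separating $C_{d+1}$ from $s_\beta C_{d+1}$ are
$$
H_d,\dots,H_1,\ H_\beta,\ s_\beta H_1,\dots,s_\beta H_d .
$$
The only $P$-hyperplanes among these are $H_d$ and $s_\beta H_d=H_{m-d}$. Both are walls of $F$, since $F$ contains $C_{d+1}$ and $C_{m-d}$. So (b) holds.

Conversely, assume (b). Choose signs so that $\beta$ and $\mu$ are positive on $F$. Then $\nu=-s_\beta\mu$ is also positive on $F$. We have $\mu+\nu=\langle\mu,\beta^\vee\rangle\beta$, so $\langle\mu,\beta^\vee\rangle>0$.

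Let $\Omega$ be the set of points of $V$ that lie strictly on the same side as $F$ of every $Z$- or $P$-hyperplane other than $H_\beta,H_\mu,H_\nu$. It is open and convex. It is $s_\beta$-stable, because $s_\beta$ permutes these other hyperplanes and none of them separates $F$ from $s_\beta F$. Moreover,
$$
F=\{x\in\Omega\mid\mu(x)>0,\ \nu(x)>0\}.
$$

Since $H_\mu$ is a wall of $F$, there is a point $x\in\Omega$ with $\mu(x)=0<\nu(x)$. The midpoint of $x$ and $s_\beta x$ lies in $\Omega\cap H_\beta$, and $\mu$ takes the value $-\nu(x)/2<0$ there. In the same way, the wall $H_\nu$ gives a point of $\Omega\cap H_\beta$ at which $\mu$ is positive. By convexity, $\Omega$ meets $H_\beta\cap H_\mu$.

A generic point of this intersection lies in a corner $E$. Because the point is in $\Omega$, the only $Z$- or $P$-hyperplanes through $E$ are $H_\beta$, $H_\mu$ and $H_\nu$. Near the point, $F$ is the sector $\mu>0$, $\nu>0$. Hence $(F,F)$ is critical. ∎

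**(4.2) Equal parameters.** From now until the examples, let $W$ be finite and let the parameters be equal, with $q\ne0,1$. Fix $u\in T$ and put
$$
Z=Z(u)=\{\alpha\in R\mid u(X^\alpha)=1\},\qquad P=P(u)=\{\alpha\in R\mid u(X^\alpha)=q\}.
$$
Put $Z^+=Z\cap R^+$, and take $D\supset C_0$. Consider the condition

$$
\text{no nonempty sum of elements of }P\text{, with repetitions allowed, is zero.}\tag{$*$}
$$

If $q$ is not a root of unity, then $(*)$ holds for every $u$, because $u$ takes the value $q^N$ on a sum of $N$ elements of $P$. Under $(*)$ we have $P\cap(-P)=\emptyset$, so every $P$-hyperplane has multiplicity $1$.

Call $U\subseteq P$ an *upper set* if $\mu\in U$, $\beta\in Z^+$ and $\mu+\beta\in R$ together imply $\mu+\beta\in U$. For real weights the next lemma is known; see [KR, §5], [Ra, Theorem 4.6(a)] and [Pn]. We include a proof under $(*)$.

**Lemma 4.3.** *Assume $(*)$. For each upper set $U$, there is a local region in $D$ on which the roots of $U$ are positive and those of $P\setminus U$ are negative.*

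*Proof.* Put $J=P\setminus U$. Suppose that no point is positive on all of $Z^+$, $U$ and $-J$. By Gordan's theorem of the alternative, some nonempty sum of elements of these three sets is zero. Choose such a sum with the fewest terms, and fix a $W$-invariant inner product.

Suppose that two terms from different sets have negative inner product. They are not opposite, so their sum is a root. For $\beta\in Z^+$, $\mu\in U$ and $\nu\in J$, the upper set property shows that
$$
\beta+\mu\in U,\qquad \beta-\nu\in-J,\qquad \mu-\nu\in Z^+
$$
whenever these vectors are roots. So the two terms can be combined into one, contradicting minimality.

Therefore the three partial sums, taken over $Z^+$, $U$ and $-J$, have pairwise nonnegative inner products. They add up to zero, so each of them is zero. The first is then empty because its terms are positive roots. The other two are empty by $(*)$. This is a contradiction. ∎

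**Theorem 4.4.** *Assume $(*)$; for example, assume that $q$ is not a root of unity. Put*
$$
\xi(u)=\sum_{\mu\in P\cap R^+}\mu\ -\sum_{\beta\in Z^+}\beta .
$$
*Then $u$ is a weight of a calibrated module if and only if $\langle\xi(u),\beta^\vee\rangle\ge0$ for all $\beta\in Z^+$.*

*Proof.* Let $F=F(C_0)$ and $U=P\cap R^+$. Then $U$ is an upper set. Fix a simple root $\beta$ of $Z^+$, and put
$$
U_\beta=\{\mu\in U\mid s_\beta\mu\notin U\}.
$$
The set $U\setminus U_\beta$ is $s_\beta$-stable, and the sum of the roots in $Z^+$ pairs to $2$ with $\beta^\vee$. Hence
$$
\langle\xi(u),\beta^\vee\rangle=\sum_{\mu\in U_\beta}\langle\mu,\beta^\vee\rangle-2 .
$$
Each term of this sum is at least $1$, since $\mu$ is positive and $s_\beta\mu$ is negative.

The $P$-hyperplanes separating $F$ from $s_\beta F$ are the $2|U_\beta|$ hyperplanes $H_\mu$ and $s_\beta H_\mu$, for $\mu\in U_\beta$. By Corollary 3.7, it suffices to show that $\langle\xi(u),\beta^\vee\rangle<0$ if and only if (a) or (b) of Theorem 4.1 holds for $\beta$.

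This is clear when $U_\beta$ is empty or has at least two elements. So let $U_\beta=\{\mu\}$, and put $N=\langle\mu,\beta^\vee\rangle$. We must show that (b) holds exactly when $N=1$.

*Suppose $N\ge2$.* Then $\mu-\beta\in P$. If this root is positive, the equation $\mu=(\mu-\beta)+\beta$ shows that $H_\mu$ is not a wall of $F$. If it is negative, the equation $-s_\beta\mu=(\beta-\mu)+(N-1)\beta$ shows that $s_\beta H_\mu$ is not a wall of $F$. In both cases (b) fails.

*Suppose $N=1$,* so that $s_\beta\mu=\mu-\beta$. We show that $U\setminus\{\mu\}$ and $U\cup\{s_\beta\mu\}$ are upper sets. Recall that $s_\beta$ permutes $Z^+\setminus\{\beta\}$.

If the first is not an upper set, then $\mu=\mu'+\beta'$ for some $\mu'\in U$ and $\beta'\in Z^+$. Here $\beta'\ne\beta$, because $\mu-\beta\notin U$. Also $s_\beta\mu'\in U$, because $\mu'\ne\mu$. Thus $s_\beta\mu=s_\beta\mu'+s_\beta\beta'\in U$, a contradiction.

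If the second is not an upper set, then $\nu=s_\beta\mu+\beta'$ lies in $P\setminus U$ for some $\beta'\in Z^+$. Here $\beta'\ne\beta$, because $\mu\in U$. Thus $s_\beta\nu=\mu+s_\beta\beta'$ lies in $U$, and hence in $U_\beta$. It differs from $\mu$, a contradiction.

By Lemma 4.3, there is a local region separated from $F$ only by $H_\mu$, and another separated from $F$ only by $s_\beta H_\mu$. So both hyperplanes are walls of $F$, and (b) holds. ∎

**(4.5) Examples.**

(a) *Type $A$.* Let $L=\mathbb Z^N$ and $u=(u_1,\dots,u_N)$, with $q\neq0$ not a root of unity. A simple root $\beta$ of $Z^+$ joins two successive occurrences of a value $y$ in the sequence $u$. The number $\langle\xi(u),\beta^\vee\rangle+2$ counts the entries equal to $q^{\pm1}y$ between them. Theorem 4.4 asks for at least two such entries, which is the word condition of [KlR].

(b) *Stabilizers are needed.* For equal parameters with $q=1$, all $c_\alpha$ equal $1$. The only local region is $V$, and $\Gamma_V=W_t$. Theorem 3.6 becomes Clifford theory for $k[X]\rtimes W$. In particular, weight spaces of irreducible calibrated modules can have dimension greater than one.

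(c) *Multiplicities are needed.* In type $A_2$ with $q=-1\neq1$, take $t(X^{\alpha_1})=t(X^{\alpha_2})=-1$. Then $Z(t)=\{\pm(\alpha_1+\alpha_2)\}$. There are only two $P$-hyperplanes, but each has multiplicity $2$. So $C_0$ is skew, although condition (b) of [Ra, §3] fails. It carries the module $T_i\mapsto-1$.

(d) *A critical pair of skew regions.* Take type $C_2$ over $\mathbb C$, with equal parameters $q\ne0,\pm1$. Let $t(X^\beta)=1$ and $t(X^\mu)=q$, where $\beta$ is the short simple root and $\mu$ is the long one. Then
$$
P(t)=\{\mu,\ \mu+\beta,\ \mu+2\beta\},\qquad\Gamma=1,
$$
and each of the four chambers in $D$ is a local region. The two middle ones are skew and adjacent, but they form a critical pair. By Theorem 3.5, every calibrated module with weights in $Wt$ is semisimple.

(e) *The characteristic matters.* In type $G_2$, let the two parameters be algebraically independent over the prime field, with $\beta$ and $\mu$ as in (d). Take $t(X^\beta)=1$ and $t(X^\mu)=q_\mu$. Then $P(t)=\{\mu,\mu+3\beta\}$ and $\langle\mu,\beta^\vee\rangle=-3$. The middle local region contains four chambers, and it is skew exactly when $\operatorname{char}k=3$.

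(f) *Condition $(*)$ cannot be dropped from Theorem 4.4.* In type $G_2$, let $q$ be a primitive fifth root of unity and let $u(X^{\alpha_1})=u(X^{\alpha_2})=q$. Then $u$ is the weight of the module $T_i\mapsto q$. The set $Z^+$ consists of the highest root $\beta$, and $\xi(u)=\alpha_1+\alpha_2-\beta$. Thus $\langle\xi(u),\beta^\vee\rangle=-1$. Theorem 4.1 still gives the correct answer, because one of the two separating hyperplanes is not a wall of $C_0$.
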